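\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\para}[1]{\medbreak\noindent{\bf #1.}\enspace}
\newenvironment{stmt}[1]{\medbreak{\bf #1.}\enspace\slshape}{\par\medbreak}
\newenvironment{say}[1]{\medbreak{\bf #1.}\enspace}{\par\medbreak}
\newcommand{\cC}{\mathcal C}\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}\newcommand{\cZ}{\mathcal Z}
\newcommand{\PP}{\mathbf P}\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}\newcommand{\tsr}{\otimes}
\newcommand{\cHom}{\mathcal Hom}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\Hom}{Hom}
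\DeclareMathOperator{\hgt}{ht}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\im}{im}\DeclareMathOperator{\pr}{pr}

\title{Prescribed moduli of Brill-Noether pairs on algebraic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The purpose of this paper is to determine which schemes are moduli spaces of Brill-Noether pairs, and how these spaces can depend on the stability parameter. A Brill-Noether pair, or coherent system, on a projective curve $X$ over an algebraically closed field $k$ is a torsion-free sheaf $E$ with a subspace $\Lambda\subset H^0(E)$. Its type is $(r,d,l)=(\rk E,\deg E,\dim\Lambda)$. For a positive rational number $\al$, the pair is $\al$-semistable if no subpair has larger $\al$-slope $\mu_\al=(d+\al l)/r$, and $\al$-stable if every proper subpair has smaller $\al$-slope.

King and Newstead (\cite{KN}, Theorem 1) proved that the $\al$-semistable pairs of a given type have a coarse moduli space $G_\al(r,d,l)$, and that it is a projective scheme. On a smooth curve, this scheme changes only at finitely many rational values of $\al$ (see \cite{BGMN}). When all semistable pairs are stable, the obstruction to the existence of a universal family is a class in the Brauer group of $G_\al(r,d,l)$. We show that these statements have a converse, in every characteristic: the critical values, the schemes between them and the obstruction classes can all be prescribed.

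\begin{stmt}{Theorem 1}
Let $0=\al_0<\al_1<\dots<\al_N=\infty$, with $\al_1,\dots,\al_{N-1}$ rational. For $1\le i\le N$ let $Z_i$ be any projective $k$-scheme, possibly empty, and let $\beta_i$ be the class of an Azumaya algebra on $Z_i$. Then there are a smooth projective curve $X$ and a type $(r,d,l)$ such that, for each $i$ and $\al_{i-1}<\al<\al_i$, every $\al$-semistable pair of this type is $\al$-stable and
$$G_\al(r,d,l)\cong Z_i,$$
with obstruction class $\beta_i$.
\end{stmt}

The rank in Theorem 1 is large and depends on the data. For a single scheme it can be chosen freely.

\begin{stmt}{Theorem 2}
Let $Z$ be any projective $k$-scheme and let $r\ge2$ be an integer. There are a smooth projective curve $X$ and integers $d,l$ such that, for all $\al>0$, every $\al$-semistable pair of type $(r,d,l)$ is $\al$-stable and $G_\al(r,d,l)\cong Z$. The Brill-Noether scheme of stable bundles of rank $r$ and degree $d$ with at least $l$ sections is also isomorphic to $Z$. The obstruction class can be taken to be that of any Azumaya algebra on $Z$ whose degree is a proper divisor of $r$.
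\end{stmt}

Thus, for each $r\ge2$ and each $\al$, a scheme is some $G_\al(r,d,l)$ of a smooth curve \emph{if and only if} it is projective. The bound $r\ge2$ is sharp. In rank one the moduli space maps to a Jacobian with Grassmannians as its non-empty fibres, so $\PP^1\times\PP^1$ does not occur. If non-reduced curves are allowed, as in \cite{KN}, the equivalence holds for every positive rational rank (Corollary 4.3). The curve is constructed in Section 3 and the theorems are deduced in Section 4.

The existence theorem is known in much greater generality, notably through the work of Le Potier \cite{LP} and He \cite{He} in higher dimension. In the converse direction, Mukai \cite{Mu} realised certain K3 surfaces and Fano threefolds as Brill-Noether loci of rank two bundles, and Feyzbakhsh \cite{Fe} obtained many more K3 surfaces in higher rank. The closest general result that we know is Vakil's Murphy's law \cite{Va}: the space of smooth curves with a linear system has every singularity of finite type over $\mathbf Z$. There the curve varies, and the statement is local and holds up to smooth factors. Here the entire moduli scheme on one curve is prescribed up to isomorphism. In this respect the results resemble Reineke's theorem \cite{Re} on quiver Grassmannians. For a form of Murphy's law concerning gerbes, see \cite{BL}.

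Since the work of Thaddeus \cite{Th}, a standard method has been to carry information from one value of $\al$ to another; see \cite{BGMN} and the survey \cite{Ne}. Theorem 1 shows that, without hypotheses on the curve or the type, the spaces in different chambers are unrelated. For instance, the set of $\al$ for which stable pairs exist can have arbitrarily many connected components. Types with $l>r$ for which stable pairs exist for small $\al$, but not for large $\al$, were found in \cite{BGMMN}. Our curves are very special. We make no claim about general curves, or about the moduli spaces at the critical values themselves.

\section{Definitions and Preliminary Results}

Throughout, $B$ is a smooth connected projective curve of genus $g$, $\mu_0$ is a rational number, and $\cC$ is the category of semistable bundles of slope $\mu_0$ on $B$. This is an abelian category of finite length. Its simple objects are the stable bundles and its maps have constant rank. A `deformation' is always one over an Artinian local $k$-algebra $A$ with residue field $k$.

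\para{2.1}
Let $Z$ be a non-empty projective scheme with an Azumaya algebra of degree $w$. The associated $\mathbf G_m$-gerbe $\cZ\to Z$ carries a vector bundle $\cW$ of rank $w$ and weight one. Sheaves of weight zero on $\cZ$ are the same as sheaves on $Z$. A reader not interested in Brauer classes may take $\cW$ to be trivial of rank one and regard the families below as bundles on $Z\times B$.

\begin{say}{Definition 2.1}
A \emph{faithful family} over $\cZ$ is a vector bundle $\cF$ of weight one on $\cZ\times B$, with fibres $F_z$ in $\cC$, such that

(a) $\Hom(F_z,F_{z'})$ is $k$ if $z=z'$ and is zero otherwise;

(b) two morphisms $T\to\cZ$ under which $\cF$ has isomorphic pull-backs induce the same morphism $T\to Z$.
\end{say}

A faithful family defines a fully faithful morphism from $\cZ$ to the stack of bundles on $B$.

\begin{stmt}{Lemma 2.1}
Let $\cW_1,\cW_2$ be bundles of weight one on $\cZ$, of ranks $w_1,w_2>0$. If the genus and gonality of $B$ are large enough, then there is a faithful family over $\cZ$ of stable bundles of rank $w_1+w_2$ and degree $w_2$.
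\end{stmt}

\begin{proof}
Put $r=w_1+w_2$. After twisting $\cW_1$ by an ample line bundle, the bundle $\cN=\cHom(\cW_2,\cW_1)$ is generated by its sections and embeds $Z$ in a Grassmannian. Let $M$ be a line bundle of degree 1 on $B$ with $H^0(M)=0$. The space $H^1(M^{-1})$ has dimension $g$. The kernels of the maps $H^1(M^{-1})\to H^1(M^{-1}(D))$, for $D$ effective of degree less than $r$, sweep out a cone of dimension at most $2r$. So, for large $g$, there is a map $H^0(\cN)^*\to H^1(M^{-1})$ whose composite with each of these maps is injective. It defines an extension
$$0\to\cW_1\boxtimes\cO_B\to\cF\to\cW_2\boxtimes M\to0 .$$
The class of the extension at $z$ is the induced injection $\cN_z^*\to H^1(M^{-1})$.

Write $W_1,W_2$ for the fibres at $z$, and suppose that $F'$ is a proper subbundle of $F_z$ of slope at least $w_2/r$. Let $F_1=F'\cap(W_1\tsr\cO_B)$, and let $F_2=F'/F_1\subset W_2\tsr M$ have rank $j$. The degrees of $F_1$ and $F_2\tsr M^{-1}$ are non-positive and have sum $\deg F'-j>-r$. If the gonality is at least $r$, a subbundle of a trivial bundle of degree greater than $-r$ is constant. Hence
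$$F_1=W_1'\tsr\cO_B,\qquad W_2'\tsr M(-D)\subset F_2\subset W_2'\tsr M$$
for subspaces $W_i'\subset W_i$ and an effective $D$ of degree less than $r$. Also $W_2'\ne0$, because $\deg F'>0$. Since $F_2$ lifts to $F_z/F_1$, the subspace $\Hom(W_2',W_1/W_1')^*$ of $\cN_z^*$ maps to zero in $H^1(M^{-1}(D))$. Therefore $W_1'=W_1$. But then $j<w_2$ and $\mu(F')\le j/(w_1+j)<w_2/r$, a contradiction. So $F_z$ is stable.

As $H^0(M)=0$, any isomorphism between two pull-backs of $\cF$ respects the extensions. The two pull-backs of $\cN^*$ are then the same subbundle of $H^1(M^{-1})\tsr\cO_T$. This gives (b), and (a) follows from (b) and stability.
\end{proof}

\para{2.2}
We next detect the members of a faithful family by maps from a single bundle. For bundles $P,F$ on $T\times B$ put
$$\cH(P,F)=R^1\pr_{T*}(P\tsr F^*\tsr\omega_B).$$
This sheaf commutes with base change and is right exact in $P$. By duality, its dual is $\pr_{T*}\cHom(P,F)$.

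Fix $r$. Let $\cF$ be a faithful family of rank at most $r$, and assume that each object of $\cC$ receives non-zero maps from only finitely many $F_z$. For $e\gg0$,
$$R_\cF=\pr_{B*}\bigl(\cF\tsr\cW^*\tsr\cO_Z(e)\bigr)$$
is a vector bundle with fibre $\Hom(\cW(-e),\cF|_{\cZ\times x})$ at $x\in B$, and the evaluation maps $R_\cF\to F_z\tsr\cW_z^*$ are surjective. So any non-zero map $F_z\to F$ induces an injection $\cW_z\to\Hom(R_\cF,F)$.

\begin{stmt}{Lemma 2.2}
For $e\gg0$ the following hold.

{\rm i)} If $F\in\cC$ has rank at most $r$, then $\dim\Hom(R_\cF,F)$ is $w$ times the length of $\cH(\cF,F)$. In particular it is non-zero if and only if some $\Hom(F_z,F)$ is non-zero. For $F=F_z$ the length is one.

{\rm ii)} A deformation $F_A$ of $F_z$ to which all maps $R_\cF\to F_z$ lift is induced by a morphism $\Spec A\to\cZ$.
\end{stmt}

\begin{proof}
There is a scheme $T$ of finite type, a finite union of open subsets of Quot schemes, with a family $F_T$ from which every family of objects of $\cC$ of rank at most $r$ is locally induced. Serre vanishing and the two Leray spectral sequences for $T\times Z\times B\to T$ give, for $e\gg0$,
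$$\cH(R_\cF,F_T)=\pr_{T*}\bigl(\cH(\cF,F_T)\tsr\cW^*(e)\bigr).$$
The support of $\cH(\cF,F_T)$ is finite over $T$. So both sides commute with base change, and the formula holds for single bundles and for deformations. This gives the formula in (i).

Let $F_A$ be a deformation of $F_z$. By Definition 2.1(a), $\cH(\cF,F_A)$ is supported at $z$ and has one-dimensional fibre. It is thus the structure sheaf of an Artinian subscheme $J\subset Z\times\Spec A$, over which the gerbe is trivial. A generator of its dual over $J$ is an isomorphism between the pull-backs of $\cF$ and $F_A$. By Definition 2.1(b), the finite morphism $J\to\Spec A$ is a monomorphism, so $J=\Spec A/\mathfrak a$. Taking $A=k$ completes (i). In general $\cH(R_\cF,F_A)\cong(A/\mathfrak a)^w$. If all maps lift, then $\Hom(A/\mathfrak a,A)\to\Hom(A/\mathfrak a,k)$ is onto, so $\mathfrak a=0$. This proves (ii).
\end{proof}

\para{2.3}
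Let $Y$ be a smooth projective variety of dimension $m\ge2$. Let $H_1,\dots,H_{m-1}$ be nef $\mathbf Q$-divisors, put $\Theta=H_2\cdots H_{m-1}$, and assume that $v=H_1^2\Theta>0$. The degree of a divisor $G$ on $Y$ is $GH_1\Theta$. The degree of a divisor $G'$ on a smooth irreducible $Y'\in|nH_1|$ is $G'\Theta/n$. The \emph{height} $\hgt\phi$ of a rational function is the degree of its divisor of poles.

We use Bogomolov's inequality in the form proved by Langer in every characteristic (\cite{La}, Theorems 3.2 and 3.3): the numbers $(4c_2-c_1^2)\Theta$ are bounded below on the set of torsion-free sheaves of rank two on $Y$ which are slope semistable for this degree. The next argument is that of Reider and Paoletti for extending pencils (see \cite{Pa}, and also Serrano \cite{Se}).

\begin{stmt}{Lemma 2.3}
Given $h,\eps>0$, let $n$ be sufficiently large. Then every rational function $\psi$ of height at most $h$ on a smooth irreducible $Y'\in|nH_1|$ is the restriction of a rational function $\phi$ on $Y$ with $\hgt\phi<\hgt\psi+\eps$.
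\end{stmt}

\begin{proof}
We may assume that $\psi$ is not constant. Let $P$ be its divisor of poles and let $\cK$ be the kernel of $(1,\psi):\cO_Y^2\to\cO_{Y'}(P)$. This map is onto outside codimension 3 in $Y$, and $\cK$ is reflexive with $c_1=-Y'$ and $c_2=P$. So $(4c_2-c_1^2)\Theta\le4nh-n^2v$, and $\cK$ is unstable for large $n$. Let $\cO(-G)\subset\cK$ be a saturated destabilising subsheaf. It is given by sections $s_0,s_1$ of $\cO(G)$ with $s_0+s_1\psi=0$ on $Y'$, and $x=\deg G$ satisfies $0\le x<nv/2$. The quotient is torsion-free, so the Hodge index theorem gives
$$n\hgt\psi=c_2\Theta\ge G(Y'-G)\Theta\ge nx-x^2/v .$$
The right side is at least $nx/2$. Hence $x\le2h$, and then $x\le\hgt\psi+4h^2/(nv)$. No non-zero section of $\cO(G)$ vanishes on $Y'$, since $\deg G<\deg Y'$. So $\phi=-s_0/s_1$ is as required.
\end{proof}

\para{2.4}
From now on $Y$ is the following projective bundle. Let $R$ be a globally generated bundle of rank $\rho\ge1$ on $B$ and let $U$ be a vector space of dimension $u\ge2$. Put
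$$\cV=R^*\oplus(U\tsr\cO_B),\qquad p:Y=\PP(\cV)\to B,\qquad p_*\cO(1)=\cV .$$
Then $\dim Y=m=\rho+u$. The common zero locus of $U\subset H^0(\cO(1))$ is the variety $\Sigma=\PP(R^*)$ of lines in the fibres of $R$, of dimension $\rho$. Let $\xi$ and $f$ be the classes of $\cO(1)$ and of a fibre.

Each $S^a\cV$ is a subbundle of a trivial bundle, so it embeds in the trivial bundle of its own rank. Hence a line bundle of class $a\xi+bf$ has non-zero sections only if $a,b\ge0$, and then at most $(b+1)\rk S^a\cV$ independent ones.

The next lemma is in the spirit of the theorems on bundles over large projective spaces that begin with \cite{BV}. Its point is that the constant does not depend on $u$.

\begin{stmt}{Lemma 2.4}
Given $R$ and positive integers $r,h$, there is a constant $c$ with the following property for all $u$. Let $\cE$ be a reflexive sheaf on $Y$ of rank at most $r$, generically generated by its sections, with $c_1(\cE)=a\xi+bf$ and $a,b\le h$. If $H^0(\cE(-2))=0$, then
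$$h^0(\cE)\le u\,h^0(\cE(-1))+c.$$
In particular, if $h^0(\cE)>c$ then $H^0(\cE(-1))\ne0$.
\end{stmt}

\begin{proof}
Assume $\cE\ne0$, and let $Y^\circ$ be the open set where it is locally free. A quotient $L$ of $U$ of dimension $j\ge2$, defined over any extension field of $k$, gives a subvariety $Y_L=\PP(R^*\oplus L\tsr\cO_B)$. Call $L$ admissible if $Y_L\setminus Y^\circ$ has codimension at least 2 in $Y_L$ and $H^0(\cE)$ generates $\cE$ at the generic point of $Y_L$. A general $L$ of each dimension is admissible, since $\Sigma$ has codimension $j$ in $Y_L$. For admissible $L$, let $\cE_L$ be the reflexive extension to $Y_L$ of $\cE|_{Y_L\cap Y^\circ}$.

Taking exterior products with sections embeds $\cE_L$ in $(\det\cE_L)^{\oplus r}$. So $h^0(\cE_L)\le c_j$, for an increasing sequence $c_j$ which depends only on $\rho,r,h$. Let $e$ be the largest integer with $H^0(\cE_L(-e))\ne0$, let $n$ be the dimension of this space, and put $\sigma(L)=(e,n)$. Then $0\le e\le h$ and $1\le n\le c_j$. We order such pairs lexicographically.

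Suppose that $U\to L\to L'$ are quotients, with $L'$ admissible and $\dim L=\dim L'+1$. Then $Y_{L'}$ is a divisor of class $\xi$ in $Y_L$ and meets every prime divisor of $Y_L$. It follows that $L$ is admissible. Restriction gives exact sequences
\begin{equation}\label{res}
0\to H^0(\cE_L(i-1))\to H^0(\cE_L(i))\to H^0(\cE_{L'}(i)),
\end{equation}
so $\sigma(L)\le\sigma(L')$. If $\sigma_j$ is the least value of $\sigma$ in dimension $j$, over all extension fields, then $\sigma_2\ge\dots\ge\sigma_u$. While this sequence decreases strictly, a value of $e$ first taken at $j$ persists for at most $c_j$ terms. So there is a $J$, depending only on $\rho,r,h$, such that either $u\le J$ or $\sigma_j=\sigma_{j+1}$ for some $j\le J$. Put $c=c_J$. In the first case we are done.

In the second case, extend $k$ and choose an admissible $L'$ of dimension $j$ with $\sigma(L')=\sigma_j=(e,n)$. The quotients $L$ of dimension $j+1$ which dominate $L'$ form a projective space $P$. For \emph{every} point $L$ of $P$, closed or not, we have $\sigma_{j+1}\le\sigma(L)\le\sigma(L')$, so $\sigma(L)=(e,n)$. The $Y_L$ are the fibres of $\hat Y\to P$, where $\hat Y$ is the blow-up of $Y$ along $Y_{L'}$.

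We claim that any $s'\in H^0(\cE_{L'}(-e))$ extends to $Y$. By (\ref{res}) it extends to a section $s$ on the generic fibre of $\hat Y\to P$. Suppose that $s$ has a pole of order $i>0$ over a point $L\in P$ of codimension one, with local parameter $\tau$. Then $\tau^is$ restricts to a non-zero section of $\cE_L(-e)$ which vanishes on $Y_{L'}$. This is impossible, since $H^0(\cE_L(-e-1))=0$. So $s$ is regular over $Y^\circ$, and defines a section of the reflexive sheaf $\cE(-e)$, as claimed.

Thus $\sigma(U)\ge(e,n)$, and $\sigma$ is constant on any full flag of quotients from $U$ to $L'$. By hypothesis $e\le1$. Therefore $h^0(\cE_L(-1))=h^0(\cE(-1))$ for each $L$ in the flag, and (\ref{res}) gives $h^0(\cE)\le c_j+(u-j)h^0(\cE(-1))$.
\end{proof}

\section{Construction of the Curve}

The curve $X$ will be a complete intersection in $Y$, through prescribed points of $\Sigma$. The large trivial summand of $\cV$ forces every semistable pair of a suitable type to come from a bundle on $B$. The summand $R^*$ selects the bundles that occur, and the points of $\Sigma$ make stability depend on $\al$. We classify the semistable pairs in Theorem 3.3, describe their deformations in Proposition 3.4, and identify the moduli stack in Proposition 3.5.

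Fix $r\ge 2$ such that $\cC$ has objects of rank $r$, so that $r\mu_0\in\mathbf Z$. Assume $\mu_0>2g$ and put $\chi=\mu_0+1-g$. Every $F\in\cC$ is then globally generated, with $H^1(F)=0$ and $h^0(F)=\chi\rk F$. Fix $R$ as in 2.4 and distinct points $y_1,\dots,y_q$ of $\Sigma$, where $q\ge0$ and $y_j$ is a line in the fibre of $R$ at $x_j$. For $F\in\cC$ put
$$\lambda(F)=\dim\Hom(R,F),\qquad V_j(F)=\sum_{\phi:R\to F}\phi(y_j)\subset F_{x_j}.$$
Since $R$ is generically generated by $\rho$ sections, $\lambda(F)\le\rho\chi\rk F$. Let $\lambda_0$ be the largest value of $\lambda$ in rank $r$, and call $F\in\cC$ \emph{extremal} if $\rk F=r$ and $\lambda(F)=\lambda_0$. We assume that
$$\sum_j\dim V_j(F)\ \hbox{ has the same value $\delta_0$ for all extremal $F$.}\eqno{(*)}$$
For a subobject $F'$ in $\cC$ of an extremal $F$, put
$$\theta_\al(F')=\sum_j\dim\bigl(F'_{x_j}\cap V_j(F)\bigr)+\al\lambda(F')-\frac{\rk F'}{r}(\delta_0+\al\lambda_0).$$

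\para{3.1}
We choose constants in the following order. Take $s\ge1$ such that the twist of $R^*$ by a line bundle of degree $s$ is ample. Then $H=\xi+sf$ is ample on $Y$, for every $u$. Take an integer
$$t>\max\bigl(r\mu_0,\ (\rho+1)s-\deg R\bigr).$$
Put $h=r(t+\mu_0)$ and let $c$ be given by Lemma 2.4. Finally take
$$u>\max(2,\ 2rc,\ 2r^2\rho\chi),\qquad l=ru\chi+\lambda_0 .$$
Define $\eta>0$ by $(u-2)\eta=t+\deg R-(\rho+1)s$. Let $H_i=H$ for $i\le\rho+1$ and $H_i=\xi+\eta f$ for $\rho+1<i<m$. Since $\xi^m=-\deg R$ and $\xi^{m-1}f=1$, the degree with respect to $H_1\cdots H_{m-1}$ is
$$\deg(a\xi+bf)=at+b.$$
It is a positive integer on every non-zero effective divisor.

Now construct $Y=Y_0\supset Y_1\supset\dots\supset Y_{m-1}=X$, where $Y_i$ is a general member of $|n_iH_i|$ on $Y_{i-1}$ through $y_1,\dots,y_q$. Each $n_i$ is chosen sufficiently large and divisible after $Y_{i-1}$ has been fixed. For $i\le\rho$, Bertini's theorem shows that $Y_i$ is smooth, irreducible and transverse to $\Sigma$. In particular $Y_\rho\cap\Sigma$ is finite and reduced. So $\xi$ is nef on $Y_\rho$, and all the $H_i$ are ample there. The remaining $Y_i$ are therefore also smooth and irreducible, and $X\cap\Sigma$ is the reduced divisor $D=y_1+\dots+y_q$.

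The projection $\pi:X\to B$ has degree $\nu=n_1\cdots n_{m-1}$, and $\cO_X(1)$ has degree $\nu t$. The space $U$ generates $L=\cO_X(1)(-D)$. We may assume $\nu>r^2q$. Heights on $Y_i$ are measured with $H_{i+1}\cdots H_{m-1}/(n_1\cdots n_i)$. Thus the height of a function on $X$ is its usual degree divided by $\nu$. Degrees and slopes of bundles on $X$ have their usual meaning.

For $F\in\cC$ let $K_F$ be the kernel of $H^0(F)\tsr\cO_B\to F$.

\begin{stmt}{Lemma 3.1}
If the $n_i$ are successively large enough, the following hold.

{\rm i)} No effective divisor on $Y$ of degree at most $(rl+1)(h+1)$ contains $X$.

{\rm ii)} Every $\psi\in k(X)$ of height at most $h$ is the restriction of some $\phi\in k(Y)$, regular at the generic point of $X$, with $\hgt\phi<\hgt\psi+1/r$.

{\rm iii)} Let $G$ be an iterated extension of bundles $F$, $F^*\tsr F'$ and $K_F^*\tsr F$, with $F,F'\in\cC$ of rank at most $r$. Then for $0\le a\le3$
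$$H^0(B,G\tsr S^a\cV)=H^0\bigl(X,\pi^*G(a)\bigr)=H^0\bigl(X,\pi^*G(a)(D)\bigr).$$
\end{stmt}

\begin{proof}[Proof of {\rm(i)} and {\rm(ii)}]
The class $\xi+\eta f$ need not be nef on $Y$. So let $\tilde Y$ be the blow-up of $Y$ along $\Sigma$, with exceptional divisor $\Delta$. Put $\tilde H_i=H$ for $i\le\rho+1$ and $\tilde H_i=H_i-\Delta$ otherwise. These classes are nef, because $U$ generates $\cO(1)(-\Delta)$. For $i\le\rho$, the inverse image $\tilde Y_i$ of $Y_i$ is smooth and irreducible. On it $H^{\rho+1-i}\Delta=0$, because $\dim Y_i\cap\Sigma=\rho-i$. Hence $\tilde H_{i+1}\cdots\tilde H_{m-1}=H_{i+1}\cdots H_{m-1}$ on $\tilde Y_i$, and degrees and heights on $Y_i$ can be computed on $\tilde Y_i$ with nef classes.

In particular, effective divisors on each $Y_i$ have non-negative degree. An effective divisor on $Y_{i-1}$ which contains $Y_i$ has degree at least $n_i\deg H_i$, while restriction to $Y_i$ preserves degrees. This gives (i). For (ii), apply Lemma 2.3 with the bound $h+1$ and with $\eps=1/(rm)$, after rescaling the heights, to $Y_i\subset Y_{i-1}$ for $i>\rho$ and to $\tilde Y_i\subset\tilde Y_{i-1}$ for $i\le\rho$. The resulting function is regular at the generic point of $X$ by (i).
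\end{proof}

\begin{proof}[Proof of {\rm(iii)}]
Put $\cG=p^*G(a)$. We show that $H^j(Y,\cG)\to H^j(X,\cG(D))$ is bijective for $j=0$ and injective for $j=1$. This property passes to extensions, so we may suppose that $G$ is one of the listed bundles. These form a bounded family. By Serre duality and Serre vanishing, $H^j(Y_{i-1},\cG(-Y_i))=0$ for $j=0,1$ when $n_i$ is large. So each restriction from $Y_{i-1}$ to $Y_i$ is bijective on $H^0$ and injective on $H^1$.

It remains to allow poles on $D$. Let $S$ be the surface $Y_{m-2}$. The composite
$$H^0(\cG(D)|_D)\to H^1(X,\cG)\to H^2(S,\cG(-X))$$
is dual to the evaluation of $H^0(S,\cG^*\tsr\omega_S(X))$ at the points $y_j$, which is onto for large $n_{m-1}$. So the first arrow is injective and its image meets that of $H^1(S,\cG)$ in zero. The assertion follows.
\end{proof}

For $F\in\cC$ of rank at most $r$, put
$$\Lambda_F=H^0(\pi^*F(1))=\Hom(R,F)\oplus\bigl(U\tsr H^0(F)\bigr).$$
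Let $E_F\subset\pi^*F(1)$ be the subsheaf it generates, and write $\Phi(F)=(E_F,\Lambda_F)$. Then $E_F$ contains $\pi^*F\tsr L$, with quotient $\bigoplus_jV_j(F)$. If $F$ is extremal, $\Phi(F)$ has type $(r,d,l)$, where
$$d=r\nu(t+\mu_0)-rq+\delta_0 .$$
Note that $\nu(t+\mu_0)-q\le d/r\le\nu(t+\mu_0)$.

\para{3.2}
The rank of a space of sections of a torsion-free sheaf means the rank of the subsheaf it generates.

\begin{say}{Definition 3.2}
A non-zero space of sections $\Pi$, on $X$ or on $Y$, is \emph{rich} if, for each $j\ge1$, every subspace of rank at most $\rk\Pi-j$ has codimension at least $u(j\chi-\frac1{2r})$.
\end{say}

This lower bound is always greater than $c$.

\begin{stmt}{Proposition 3.2}
Let $\cE$ be a reflexive sheaf on $Y$ of rank $r'\le r$ and degree at most $r'(t+\mu_0)$, generically generated by a rich space $\Pi$. Then $\cE\cong p^*F(1)$ for some $F\in\cC$.
\end{stmt}

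\begin{proof}
We first construct saturated subsheaves $0=\cE_0\subset\dots\subset\cE_{r'}=\cE$ with $\rk\cE_i=i$ and $c_1(\cE_{i+1}/\cE_i)-\xi$ effective. Given $\cE_i$ with $i<r'$, the sheaf $\cQ=(\cE/\cE_i)^{**}$ is generically generated and has degree at most $h$. So Lemma 2.4 applies to it. Richness gives $h^0(\cQ)>c$, so $\cQ(-1)$ has a non-zero section, and this determines $\cE_{i+1}$.

Since $\deg\cE<(r'+1)t$, the coefficient of $\xi$ in each $c_1(\cE_{i+1}/\cE_i)$ is exactly one. A general line in a general fibre of $p$ avoids any given subset of codimension two. On such a line $\cE(-1)$ is therefore an iterated extension of trivial line bundles, and so is trivial. This has two consequences. First, $H^0(\cE(-2))=0$. Second, the kernel of the evaluation of $\Gamma=H^0(\cE(-1))$ at a general point of $Y$ depends only on the image of the point in $B$. So $\Gamma$ generates a subsheaf $p^*F\subset\cE(-1)$, where $F$ is a bundle on $B$ with $H^0(F)=\Gamma$.

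By Lemma 2.4, the subspace $U\tsr\Gamma\subset H^0(p^*F(1))$ has codimension at most $c$ in $H^0(\cE)$. Hence $\Pi_0=\Pi\cap(U\tsr\Gamma)$ has codimension at most $c$ in $\Pi$, and richness gives $\rk F=r'$.

Let $F''$ be the last Harder-Narasimhan quotient of $F$, of rank $j$. The kernel of $\Pi_0\to U\tsr H^0(F'')$ has rank at most $r'-j$, so
$$u\,h^0(F'')+c\ge u\bigl(j\chi-\tfrac1{2r}\bigr).$$
As $u>2rc$ and $r\chi\in\mathbf Z$, we get $h^0(F'')\ge j\chi$. Any semistable bundle of slope $\mu$ has $h^0/\rk\le\max(\mu+1-g,\,g)$; when $\mu\le2g-2$, twist it by an effective divisor to have slope in $(2g-2,2g-1]$. Since $\chi>g$, it follows that $\mu(F'')\ge\mu_0$.

Thus $\deg p^*F(1)\ge r'(t+\mu_0)\ge\deg\cE$. So the inclusion $p^*F(1)\subset\cE$ is an isomorphism in codimension one, and hence everywhere. Also $\mu(F)=\mu(F'')=\mu_0$, so $F\in\cC$.
\end{proof}

\begin{stmt}{Corollary 3.2}
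Let $E'$ be a bundle on $X$ of rank $r'\le r$ and slope at most $\nu(t+\mu_0)$, generated by a rich space $\Pi$ of dimension at most $l$. Then $(E',\Pi)$ is a subpair of $\Phi(F)$ for some $F\in\cC$ of rank $r'$, and
$$\deg E'>\nu\bigl(r'(t+\mu_0)-1/r\bigr).$$
\end{stmt}

\begin{proof}
Choose a basis of $\Pi$ whose first $r'$ elements are a basis of the generic fibre of $E'$. This expresses $\Pi$ as the span of the columns of a matrix $(\psi_{ij})$ over $k(X)$ which begins with the identity matrix. Every $k$-linear combination of the maximal minors, and in particular every entry, has height at most $h'=\deg E'/\nu\le h$. Lift the entries to functions $\phi_{ij}$ by Lemma 3.1(ii), lifting constants to themselves.

Let $\phi$ be a linear combination of the maximal minors of $(\phi_{ij})$. Its height is at most $\sum\hgt\phi_{ij}\le rl(h+1)$. Its restriction to $X$ has a lift $\phi'$ of height less than $h'+1/r$. Now $\phi-\phi'$ vanishes on $X$ and has height at most $(rl+1)(h+1)$, so it is zero by Lemma 3.1(i). Thus $\hgt\phi<h'+1/r$.

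Let $\cE$ be the reflexive hull of the subsheaf of $k(Y)^{r'}$ generated by the columns of $(\phi_{ij})$. Its determinant is given by the divisor of poles of a general $\phi$. So $\deg\cE<h'+1/r$, and hence $\deg\cE\le r'(t+\mu_0)$, both sides being in $\frac1r\mathbf Z$. A subspace of $\Pi$ has rank on $Y$ at least as large as on $X$, so $\Pi$ is rich on $Y$. By the Proposition, $\cE\cong p^*F(1)$. This gives the bound on $\deg E'$. At the generic point of $X$, the sheaf $\cE$ is free on the first $r'$ columns. Hence $E'$ is the subsheaf of $\pi^*F(1)$ generated by $\Pi$.
\end{proof}

\para{3.3}
To compare stability on $X$ and on $B$, we need to know the subbundles of large degree in a pull-back.

\begin{stmt}{Lemma 3.3}
Let $F\in\cC$ have rank $r$. A proper subbundle of $\pi^*F$ of rank $r'$ and degree greater than $\nu(r'\mu_0-1/r)$ is of the form $\pi^*F'$, with $F'\subset F$ in $\cC$. In particular $\pi^*F$ is semistable, and is stable if $F$ is.
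\end{stmt}

\begin{proof}
The quotient is generated by $H^0(F)$ and has degree at most $\nu r\mu_0$. It defines a map from $X$ to a Grassmannian. By Lemma 3.1(ii), the ratios of the Pl\"ucker coordinates lift to functions on $Y$ of height less than $t$. The poles of these functions lie in fibres of $p$, so the functions belong to $k(B)$. The map therefore factors through $B$, and the subbundle is $\pi^*F'$ for a subbundle $F'\subset F$. Finally $r'\mu_0-1/r<\deg F'\le r'\mu_0$ forces $\deg F'=r'\mu_0$.
\end{proof}

In part (i) of the next theorem we allow $\al=0$, in which case $\al$-semistability means that the bundle is semistable.

\begin{stmt}{Theorem 3.3}
{\rm i)} For $\al\ge0$, every $\al$-semistable pair of type $(r,d,l)$ on $X$ is isomorphic to $\Phi(F)$ for an extremal $F$.

{\rm ii)} For $\al>0$ and $F$ extremal, $\Phi(F)$ is $\al$-semistable (resp.\ $\al$-stable) if and only if $\theta_\al(F')\le0$ (resp.\ $<0$) for all non-zero proper subobjects $F'$ of $F$ in $\cC$.
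\end{stmt}

\begin{proof}
Let $(E,\Lambda)$ be either an $\al$-semistable pair of type $(r,d,l)$, or $\Phi(F)$ with $F$ extremal. Call a non-zero subspace $\Pi\subset\Lambda$ large if $\dim\Pi/\rk\Pi\ge l/r$. A large subspace generates a sheaf of slope at most $\nu(t+\mu_0)$. In the first case this follows from $\al$-semistability, and in the second from Lemma 3.3.

A subspace which maximises $\dim\Pi/\rk\Pi$ is large. It is also rich, since $l/r\ge u\chi$. By Corollary 3.2 and the bound on $\lambda$, it follows that
\begin{equation}\label{ratio}
\dim\Pi\le(u+\rho)\chi\rk\Pi\qquad\hbox{for all }\Pi\subset\Lambda .
\end{equation}
So in any large $\Pi$, a subspace of rank at most $\rk\Pi-j$ has codimension at least $ju\chi-r\rho\chi$. By the choice of $u$, every large subspace is rich. Moreover (\ref{ratio}) shows that, for $r'\le r$, a subspace of dimension at least $r'l/r$ has rank at least $r'$.

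(i) By these remarks $\Lambda$ is rich and of rank $r$. Corollary 3.2 embeds the pair it generates in some $\Phi(F)$, with $F\in\cC$ of rank $r$. Since $\dim\Lambda_F\le l$, the bundle $F$ is extremal and $\Lambda=\Lambda_F$. So $\Lambda$ generates a subsheaf $E_F\subset E$ of rank $r$ and degree $d$, which must be $E$.

(ii) It suffices to test the subpairs $(E',\Pi)$ in which $E'$ is a subbundle of $E_F$ of rank $0<r'<r$ and $\Pi=H^0(E')$. If $E'=E_F\cap\pi^*F'(1)$ with $F'\subset F$ in $\cC$, then $\Pi=\Lambda_{F'}$ and
$$\deg E'=r'\nu(t+\mu_0)-r'q+\sum_j\dim\bigl(F'_{x_j}\cap V_j(F)\bigr).$$
Hence $\mu_\al(E',\Pi)-\mu_\al(\Phi(F))=\theta_\al(F')/r'$.

It remains to show that $E'$ has this form whenever $\mu_\al(E',\Pi)\ge\mu_\al(\Phi(F))$. In that case either $\mu(E')\ge d/r$ or $\dim\Pi\ge r'l/r$. Each alternative implies $\deg E'>\nu(r'(t+\mu_0)-1/r)$. For the first, use $\nu>r^2q$. For the second, $\Pi$ is large of rank $r'$, and Corollary 3.2 applies to the subsheaf it generates. Now apply Lemma 3.3 to the saturation of $E'(-1)$ in $\pi^*F$.
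\end{proof}

\para{3.4}
We turn to the infinitesimal structure.

\begin{stmt}{Proposition 3.4}
Let $F$ be extremal and let $(E_A,\Lambda_A)$ be a deformation of $\Phi(F)$. Then there is a deformation $F_A$ of $F$, to which all maps $R\to F$ lift, such that $\Lambda_A=H^0(\pi^*F_A(1))$ and $E_A$ is the subsheaf of $\pi^*F_A(1)$ which it generates.
\end{stmt}

\begin{proof}
Write $E=E_F$, $\Gamma=H^0(F)$ and $E_0=E\tsr L^{-1}$, so that $\pi^*F\subset E_0\subset\pi^*F(D)$. We first show that the multiplication map
\begin{equation}\label{kos}
H^1(E_0)\to U^*\tsr H^1(E)
\end{equation}
is injective. Since $U$ generates $L$, its Koszul complex on $X$ is exact. So the kernel of (\ref{kos}) is the cohomology of
$$U^*\tsr H^0(E)\to\wedge^2U^*\tsr H^0(E\tsr L)\to\wedge^3U^*\tsr H^0(E\tsr L^2).$$
This is a subcomplex of the complex with terms $\wedge^aU^*\tsr H^0(\pi^*F(a))$, $a=1,2,3$, and has the same first term. By Lemma 3.1(iii), the larger complex is part of the Koszul cochain complex of $\bigoplus_aH^0(F\tsr S^a\cV)$. This is a free module over the symmetric algebra of $U$, so its Koszul cohomology vanishes in degree $2<u$. Hence both complexes are exact, and (\ref{kos}) is injective.

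Since $\Lambda_F=H^0(E)$, a filtration of $A$ with quotients $k$ shows that $\Lambda_A=H^0(E_A)$. We argue by induction on the length of $A$. Let $A\to A'$ be a surjection with kernel of length one, and suppose that $F_{A'}$ has been found. Then
$$\pi^*F_{A'}\tsr L\subset E_{A'}\subset\pi^*F_{A'}(1).$$
Choose any lift $F_A$ of $F_{A'}$. The obstruction to lifting the first inclusion to a map $\pi^*F_A\tsr L\to E_A$ is a class $o\in H^1(\pi^*F^*\tsr E_0)$.

Let $v\in U$ and $\gamma\in\Gamma$. As $H^1(F)=0$, $\gamma$ lifts to a section of $F_A$, and $v\gamma\cdot o\in H^1(E)$ is the obstruction to lifting the corresponding section of $E_{A'}$ to $E_A$. This vanishes, because $\Lambda_A\to\Lambda_{A'}$ is onto. By (\ref{kos}), $\gamma\cdot o=0$ for all $\gamma$. The sequence
$$0\to\pi^*F^*\tsr E_0\to\Gamma^*\tsr E_0\to\pi^*K_F^*\tsr E_0\to0$$
now shows that $o$ is the coboundary of a section of $\pi^*K_F^*\tsr E_0$. By Lemma 3.1(iii), this section comes from $H^0(B,K_F^*\tsr F)$. So $o$ comes from $H^1(B,F^*\tsr F)$, and we can change the lift $F_A$ to make $o$ zero.

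The lifted map $\pi^*F_A\tsr L\to E_A$ is injective with $A$-flat cokernel. This cokernel is an extension of the cokernel over $A'$ by the cokernel over $k$, and both are killed by $\cO(-D)$. So it is killed by $\cO(-2D)$, that is, $E_A\subset\pi^*F_A(1)(D)$. By Lemma 3.1(iii),
$$\Lambda_A\subset H^0(\pi^*F_A(1)(D))=H^0(\pi^*F_A(1))=H^0(\cV\tsr F_A).$$
The last module has length at most $l$ times that of $A$, so the inclusion is an equality. Since $\Lambda_A$ maps onto $\Lambda_F$, all maps $R\to F$ lift. Finally $\Lambda_A$ generates $E_A$ by Nakayama's lemma.
\end{proof}

\para{3.5}
The $\al$-semistable pairs of type $(r,d,l)$ form an algebraic stack $\cG_\al$ of finite type, and $G_\al(r,d,l)$ is universal for morphisms from $\cG_\al$ to schemes (\cite{KN}, Section 3).

\begin{stmt}{Proposition 3.5}
Fix $\al>0$ and let $\cF$ be a faithful family over $\cZ$ such that

{\rm a)} the $F_z$ are precisely the extremal bundles $F$ for which $\Phi(F)$ is $\al$-semistable;

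{\rm b)} a deformation of $F_z$ is induced from $\cZ$ if and only if all maps $R\to F_z$ lift to it;

{\rm c)} for each $j$, the map $\pr_{\cZ*}\cHom(R,\cF)\to\cF|_{\cZ\times x_j}$ given by evaluation at $y_j$ has locally free cokernel.

\noindent Then $\cG_\al\cong\cZ$, compatibly with scalar automorphisms. Hence $G_\al(r,d,l)\cong Z$, and the obstruction class is that of $\cZ$.
\end{stmt}

\begin{proof}
By (b), $\cH(R,\cF)$ is free on every Artinian base, so it is locally free. Thus $\pr_{\cZ*}(\cV\tsr\cF)$ is locally free of rank $l$ and commutes with base change. The subsheaf of $\pi^*\cF(1)$ which it generates contains $\pi^*\cF\tsr L$, so by (c) it has flat cokernel. We obtain a family of pairs with fibres $\Phi(F_z)$, that is, a morphism $\cZ\to\cG_\al$.

On $A$-valued points this morphism is essentially surjective, by Theorem 3.3(i), Proposition 3.4, (a) and (b). It is also fully faithful. Indeed, an isomorphism between the pairs attached to $F_A$ and $F_A'$ restricts to a map $\pi^*F_A\tsr L\to\pi^*F_A'(1)$, which is a section of $\pi^*(F_A^*\tsr F_A')(D)$. By Lemma 3.1(iii) it comes from a unique map $F_A\to F_A'$, and the same holds for the inverse. Now use the faithfulness of $\cF$.

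A morphism of algebraic stacks of finite type over $k$ which is an equivalence on $A$-valued points for all $A$ is representable and \'etale, and each of its fibres over a $k$-point is a single point. It is therefore an isomorphism.
\end{proof}

\section{Proofs of the Theorems}

It remains to choose $R$ and the points $y_j$. Tensoring $R$ and all the bundles in $\cC$ by one line bundle of large degree does not affect the maps between them. We can therefore always arrange afterwards that $\mu_0>2g$ and that $R$ is globally generated. If all the given schemes are empty, any type with $d<0<l$ will do (\cite{KN}, Lemma 2.4), so we exclude this case.

\para{4.1}
We begin with the case of a single scheme.

\begin{proof}[Proof of Theorem 2]
Let the Azumaya algebra have degree $w$, a proper divisor of $r$; the trivial algebra has $w=1$. Lemma 2.1, with $\cW_1=\cW^{\oplus(r/w-1)}$ and $\cW_2=\cW$, gives a faithful family $\cF$ of stable bundles of rank $r$. If $F_z$ maps non-trivially to $F\in\cC$, it is a composition factor of $F$. So Lemma 2.2 applies. Take $R=R_\cF$ and $q=0$, so that $(*)$ is trivial.

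By Lemma 2.2(i), the extremal bundles are exactly the $F_z$. They have no non-zero proper subobjects, so each $\Phi(F_z)$ is $\al$-stable for all $\al>0$, by Theorem 3.3(ii). The maps $R\to F_z$ are given by evaluation, so they lift to every deformation induced from $\cZ$. Together with Lemma 2.2(ii), this verifies the hypotheses of Proposition 3.5.

The bundles $E_{F_z}=\pi^*F_z(1)$ are stable by Lemma 3.3. By Theorem 3.3(i) with $\al=0$, they are the only semistable bundles of rank $r$ and degree $d$ with at least $l$ sections, and each has exactly $l$. The determinantal Brill-Noether scheme is then the locus over which all the sections lift. So forgetting $\Lambda$ identifies $G_\al(r,d,l)$ with it.
\end{proof}

\para{4.2}
For Theorem 1 we use bundles with three composition factors. Two of them will be subobjects, one destabilising below the interval $(\al_{i-1},\al_i)$ and the other above it.

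\begin{proof}[Proof of Theorem 1]
Let $i$ run over the indices for which $Z_i$ is not empty. Passing to matrix algebras, we may suppose that all the Azumaya algebras have the same degree $w$. Let $\cZ_i$ and $\cW_i$ be the corresponding gerbes and bundles.

\emph{The ranks.} For a large integer $M$, put $r=6wM$ and
$$(r_{i1},r_{i2},r_{i3})=2w\,\bigl(M+10^i,\ M+3\cdot10^i,\ M-4\cdot10^i\bigr).$$
These numbers are distinct, and $r_{ij}\ge w+\dim Z_i$. The only ways to write $r$ as a sum of them, with repetition allowed, are $r=r_{i1}+r_{i2}+r_{i3}$. Indeed, for large $M$ such a sum has three terms. The contributions of the largest power of 10 which appears must cancel, and $1+3-4$ is the only vanishing sum of at most three terms from $\{1,3,-4\}$.

\emph{The families.} By Lemma 2.1 there are, on one curve $B$ of genus $g\ge2$, faithful families $\cS_{ij}$ over $\cZ_i$ of stable bundles $S_{ij}(z)$ of rank $r_{ij}$ and slope $\frac12$. For $j=1,2$, the spaces $\mathrm{Ext}^1(S_{i3}(z),S_{ij}(z))$ form a vector bundle on $Z_i$ of rank greater than $\dim Z_i$. After twisting $\cS_{ij}$ by an ample line bundle on $Z_i$, this bundle has a nowhere vanishing section. Since the corresponding Hom spaces are zero, the two sections define an extension
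$$0\to\cS_{i1}\oplus\cS_{i2}\to\cF_i\to\cS_{i3}\to0 .$$
Neither extension class vanishes at any point. So the only non-zero proper subobjects of the fibre $F_i(z)$ are $S_{i1}(z)$, $S_{i2}(z)$ and their sum. A non-zero map $F_i(z)\to F_i(z')$ has $S_{i3}(z)$ as a factor of its image, so $z=z'$ and the map is invertible. Any isomorphism between pull-backs of $\cF_i$ induces one between pull-backs of $\cS_{i3}$. Hence $\cF_i$ is faithful.

Put $\cP_{i1}=\cS_{i1}$, $\cP_{i2}=\cS_{i2}$ and $\cP_{i3}=\cF_i$. Each fibre $P_{ij}(z)$ has a unique maximal subobject, with quotient $S_{ij}(z)$. So Lemma 2.2 applies to $\cP_{ij}$, and gives a bundle $R_{ij}$. For a stable $S\in\cC$ of rank at most $r$, we have
\begin{equation}\label{simple}
\dim\Hom(R_{ij},S)=\begin{cases}w&\hbox{if $S\cong S_{ij}(z)$ for some $z$,}\\0&\hbox{otherwise.}\end{cases}
\end{equation}
For $j=3$ this uses the equality $\cH(\cF_i,S_{i3}(z))=\cH(\cS_{i3},S_{i3}(z))$, which follows from right exactness.

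\emph{The bundle $R$ and the points.} Choose functions $\theta_{ij}(\al)=a_{ij}+\al b_{ij}$, with integer coefficients, as follows. Let $\theta_{i1}$ be a positive multiple of $\al_{i-1}-\al$. Let $\theta_{i2}$ be a positive multiple of $\al-\al_i$, or the constant $-1$ if $i=N$. Let $\theta_{i3}=-\theta_{i1}-\theta_{i2}$. For a large integer $K$, put
$$R=\bigoplus_{i,j}R_{ij}^{\oplus(Kr_{ij}+b_{ij})}.$$
In one copy of each $R_{ij}$ choose $Kr_{ij}+a_{ij}$ general vectors, lying over distinct points of $B$. The lines they span are the points $y_1,\dots,y_q$. Such a vector, over $x$, is a map $y:\cW_i(-e)\to\cP_{ij}|_{\cZ_i\times x}$. Its composite with the projection to $\cS_{ij}|_{\cZ_i\times x}$ is injective at every point of $Z_i$, because the non-injective linear maps have codimension $r_{ij}-w+1>\dim Z_i$.

\emph{The extremal bundles.} Let $F\in\cC$ have rank $r$. Then $\lambda(F)$ is at most the sum of the values of $\lambda$ on its composition factors. By (\ref{simple}), this value is $w(Kr_{ij}+b_{ij})$ on $S_{ij}(z)$ and is zero on all other factors. If $F$ has a factor of the second kind, then $\lambda(F)<wKr$, since $K$ is large. Otherwise, by the choice of ranks, its factors are $S_{i1}(z_1)$, $S_{i2}(z_2)$ and $S_{i3}(z_3)$ for a single $i$. In this case $\lambda(F)\le wKr$. By Lemma 2.2(i), equality holds if and only if there are non-zero maps
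$$\phi_j:P_{ij}(z_j)\to F\qquad(j=1,2,3).$$
Such maps exist for $F=F_i(z)$. So $\lambda_0=wKr$, and we have described the extremal bundles.

Let $F$ be extremal, with this notation. Then $\phi_j$ identifies $\Hom(R_{ij},F)$ with the fibre of $\cW_i$ at $z_j$. For a vector $y$ chosen in $R_{ij}$, the corresponding space $V(F)$ is the image of $\phi_j\circ y(z_j)$. It has dimension $w$, because $\ker\phi_j$ lies in the maximal subobject of $P_{ij}(z_j)$. For vectors chosen in $R_{i'j}$ with $i'\ne i$, the space is zero. Thus $(*)$ holds, with $\delta_0=wKr$.

\emph{Stability.} Let $F'$ be a subobject of $F$. If $S_{ij}(z_j)$ is a factor of $F'$, then it is not a factor of $F/F'$, so $\phi_j$ maps into $F'$. If it is not a factor of $F'$, then $\Hom(R_{ij},F')=0$ and $P_{ij}(z_j)\to F/F'$ is non-zero. In the latter case the spaces $V(F)$ belonging to $R_{ij}$ inject into the fibres of $F/F'$. Therefore
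$$\theta_\al(F')=w\sum_j\theta_{ij}(\al),$$
where the sum is over the factors of $F'$.

Suppose that $\al$ is none of $\al_1,\dots,\al_{N-1}$. If $\phi_3$ is not an isomorphism, then its image lacks the factor $S_{ij}(z_j)$ for $j=1$ or $2$, and
$$F=\im\phi_j\oplus(\im\phi_{3-j}+\im\phi_3).$$
On the two summands $\theta_\al$ takes the non-zero values $\pm w\theta_{ij}(\al)$, so $\Phi(F)$ is not $\al$-semistable. If $\phi_3$ is an isomorphism, then $F\cong F_i(z_3)$, and we know its subobjects. By Theorem 3.3(ii), $\Phi(F)$ is $\al$-stable when $\theta_{i1}(\al)$ and $\theta_{i2}(\al)$ are both negative, that is, when $\al_{i-1}<\al<\al_i$. Otherwise it is not $\al$-semistable.

\emph{Conclusion.} Now take any $1\le i\le N$ and $\al_{i-1}<\al<\al_i$. By Theorem 3.3(i), there are no $\al$-semistable pairs of type $(r,d,l)$ if $Z_i$ is empty. Otherwise they are exactly the $\Phi(F_i(z))$, which are $\al$-stable. This is condition (a) of Proposition 3.5 for $\cF_i$. All maps $R\to F_i(z)$ arise from evaluation and the inclusions $\cP_{ij}\subset\cF_i$, so they lift to deformations induced from $\cZ_i$. The converse is Lemma 2.2(ii) for $R_{i3}$, and this gives (b). Finally, the image of each map in (c) is either zero or the subbundle $y(\cW_i(-e))$. Hence $\cG_\al\cong\cZ_i$.
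\end{proof}

\para{4.3}
In \cite{KN} a curve may be any connected polarised projective scheme of pure dimension one. The rank of a sheaf is then the ratio of the leading coefficient of its Hilbert polynomial to that of the structure sheaf, and need not be an integer. In this generality there is no restriction on the rank.

\begin{stmt}{Corollary 4.3}
Let $r$ and $\al$ be positive rational numbers. A $k$-scheme is isomorphic to $G_\al(r,d,l)$, for some polarised curve and some $d$ and $l$, if and only if it is projective.
\end{stmt}

\begin{proof}
One direction is Theorem 1 of \cite{KN}. Conversely, write $r=a/b$ with integers $a\ge2$ and $b\ge1$. Realise the given scheme by Theorem 2, on a smooth curve $X$ and with type $(a,d,l)$. Let $\cN$ be a line bundle on $X$ of degree greater than $|d|$. Let $X'=\Spec(\cO_X\oplus\cN^{\oplus(b-1)})$ be the trivial square-zero extension, polarised by the pull-back of a line bundle of degree one.

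A torsion-free sheaf of rank $r$ on $X'$ is a bundle $E$ of rank $a$ on $X$, together with $b-1$ maps $E\tsr\cN\to E$ whose composites vanish. The $\al$-slope on $X'$ is an increasing affine function of that on $X$. Take the type on $X'$ for which $E$ has degree $d$ on $X$, and let $(E,\Lambda)$ be $\al$-semistable. The part of the Harder-Narasimhan filtration of $E$ with non-negative slopes is an $\cO_{X'}$-submodule containing all the sections. It is non-zero, since $l>0$, and it would destabilise the pair if it were proper. So all the Harder-Narasimhan slopes of $E$ lie between $0$ and $d$, and $\Hom(E\tsr\cN,E)=0$. Thus the nilpotent ideal acts as zero on every family of semistable pairs, and the moduli problems on $X'$ and $X$ coincide.
\end{proof}

\end{document}
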